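# A short proof of the capacity region of the state-dependent degraded broadcast channel with cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikstein, Permuter and Steinberg determined the capacity region of the physically degraded broadcast channel in which the encoder and the strong receiver know the state noncausally, and the strong receiver has a rate-limited link to the weak one. We give a short, self-contained proof. The direct part uses one integral, Markov's inequality and the weak law of large numbers. The encoder never fails, and there is one error term for each inequality of the region. No typical sets, auxiliary rates, or covering, packing or matching lemmas are needed. The converse uses Fano's inequality and one telescoping sum.

## 1. The theorem

Alphabets are finite, logarithms are to base 2, and $[N]=\{1,\dots,N\}$. The states $S_1,\dots,S_n$ are i.i.d. with law $p(s)$. The channel $p(y|x,s)\,p(z|y)$ is memoryless and has no feedback. The messages $M\in[A]$ and $K\in[B]$ are uniform, and $M,K,S^n$ are independent. A code consists of deterministic maps that act as follows.

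- The encoder sends $X^n$, a function of $(M,K,S^n)$.
- The strong receiver sees $(Y^n,S^n)$. It estimates $K$ and sends a link message $W\in[L]$.
- The weak receiver sees $(Z^n,W)$ and estimates $M$.

Let $P_e$ be the probability that either estimate is wrong. Fix the link capacity $C\ge0$. A nonnegative pair $(R_Z,R_Y)$ is *achievable* if there are codes with $A=\lceil2^{nR_Z}\rceil$, $B=\lceil2^{nR_Y}\rceil$, $L=\lfloor2^{nC}\rfloor$ and $P_e\to0$. The *capacity region* is the closure of the set of achievable pairs.

**Theorem 1** (Dikstein, Permuter and Steinberg [1, Theorem 1]). *The capacity region is the closure of the set of nonnegative pairs satisfying*

$$
\begin{aligned}
R_Y&\le I(X;Y|U,S),\\
R_Z+R_Y&\le I(X;Y|S),\\
R_Z&\le I(U;Z)-I(U;S)+C
\end{aligned}\tag{1}
$$

*for some law $p(s)\,p(u,x|s)\,p(y|x,s)\,p(z|y)$.*

Sections 3 and 4 contain the whole proof. The appendix, which is not needed for Theorem 1, treats the other two capacity theorems of [1] by the same method.

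## 2. Previous work and what is new

Theorem 1 contains the Gel'fand–Pinsker theorem [2]. The case $C=0$ is due to Steinberg [3]. The case without state is due to Dabora and Servetto [4]; see also Liang and Veeravalli [5].

The only earlier proof of the full theorem that I know is that of [1]. It builds a superposition codebook independently of the state, and then bins both layers so that they can be matched to the state.

The shortest proof I know of the single-user Gel'fand–Pinsker direct part is due to Li and Anantharam [7]. It combines the Poisson functional representation of Li and El Gamal [6], which on a finite set is a race of exponential clocks, with the Poisson matching lemma. Liu and Li [8] extend this method to general acyclic networks, using a generalized matching lemma and an additional refinement lemma.

**What is new** is the direct proof below and its one-shot bound (3). It rests on two observations.

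1. *The strong receiver need not decode a Gel'fand–Pinsker code.* We choose each cloud center by its own race, and draw fresh satellite codewords for every state sequence. Given the state, the result is exactly an ordinary random superposition code. Markov's inequality handles it.
2. *The weak receiver needs only the message, not the cloud center.* It therefore compares only races belonging to different messages. These are independent, so no matching lemma is needed.

| | Proof in [1] | This proof |
|---|---|---|
| Binning | three levels | one residue modulo $L$ |
| Auxiliary rates to eliminate | two | none |
| Error events | eight, two at the encoder | three, one per inequality |
| Coding lemmas quoted | covering, packing, conditional typicality | none |

The proof also dispenses with the matching and refinement lemmas on which a derivation from [7, 8] would depend.

The individual ingredients are known. The race encoder and the weak receiver's score come from [6, 7]. Forwarding a residue is the "superbin" idea of [1]. State-dependent codebooks are classical when both ends know the state, and the truncated union bound is standard [9]. The converse uses the auxiliary variable of [2] and the telescoping form of the Csiszár sum identity [10]. I claim no new technique for the converse, although it repairs a step of the arXiv version of [1] (Remark 1).

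## 3. Achievability

### The race

Let $q$ be a probability mass function on a finite set. Let the *clocks* $T(u)$ be independent exponential variables of mean 1. The *race with weights $q$* ends at time $\tau=\min_u T(u)/q(u)$, where $t/0=\infty$, and the minimizer *wins*. Since $T(u)/q(u)$ is exponential with rate $q(u)$,

$$
\Pr(u\text{ wins},\ \tau>t)=\int_t^\infty q(u)e^{-q(u)r}\prod_{v\ne u}e^{-q(v)r}\,dr=q(u)e^{-t}.
$$

So $\tau$ is exponential with mean 1 and is independent of the winner. When $u$ wins, $T(u)=q(u)\tau$. Hence

$$
\Pr(u\text{ wins})=q(u),\qquad \Pr(\tau\le t)\le t,\qquad \mathbb E[T(u)\mid u\text{ wins}]=q(u).\tag{2}
$$

### One channel use

**Proposition 2.** *For every law $p(s,u,x)\,p(y,z|x,s)$ and all positive integers $A,B,L$, there is a code of length one with*

$$
P_e\le\mathbb E\min\left\{1,\ (B-1)\frac{p(Y|U,S)}{p(Y|X,S)}+(A-1)B\,\frac{p(Y|S)}{p(Y|X,S)}+\frac{A-1}{L}\,\frac{p(U|S)}{p(U|Z)}\right\}.\tag{3}
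$$

**Proof.** Conditional laws given null events may be chosen arbitrarily.

*Encoder.* Take independent clocks $T_m(u)$ for all $m\in[A]$ and all $u$. For each state $s$, put

$$
u_m(s)=\arg\min_u\frac{T_m(u)}{p(u|s)}.
$$

Given the clocks, draw $x_{mk}(s)$ from $p(x|u_m(s),s)$, independently for all $m,k,s$. To send $(m,k)$ in state $s$, transmit $x_{mk}(s)$.

*Receivers.* The strong receiver chooses a pair $(\hat m,\hat k)$ maximizing the likelihood $p(y|x_{\hat m\hat k}(s),s)$. It outputs $\hat k$ and forwards $\hat m \bmod L$. Among the messages $m$ with that residue, the weak receiver outputs one minimizing

$$
\tau_m(z)=\min_u\frac{T_m(u)}{p(u|z)}.
$$

*Analysis.* Suppose $(m,k)$ is sent, and put $U=u_m(S)$. By (2), the tuple $(S,U,X,Y,Z)$ has law exactly $p$. Condition on its value $(s,u,x,y,z)$.

Given $(S,U)$, the triple $(X,Y,Z)$ is independent of the clocks and of the unsent codewords. So the only effect of our conditioning on those variables is the condition $u_m(s)=u$.

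Both receivers are correct unless one of the following rivals scores at least as well as the transmitted message.

**(a) A pair $(m,k')$ with $k'\ne k$, at the strong receiver.** There are $B-1$ of these. The rival codeword $X'$ has law $p(x'|u,s)$, so $\mathbb E\,p(y|X',s)=p(y|u,s)$. By Markov's inequality,

$$
\Pr\big(p(y|X',s)\ge p(y|x,s)\big)\le\frac{p(y|u,s)}{p(y|x,s)}.
$$

**(b) A pair $(m',k')$ with $m'\ne m$, at the strong receiver.** There are $(A-1)B$ of these. By (2), $u_{m'}(s)$ has law $p(u'|s)$, so the rival codeword has law $p(x'|s)$. Markov's inequality now gives the bound $p(y|s)/p(y|x,s)$.

**(c) A message $m'\ne m$ with $m'\equiv m\pmod L$, at the weak receiver.** There are at most $(A-1)/L$ of these. The clocks of $m'$ are independent of those of $m$, and $\tau_m(z)\le T_m(u)/p(u|z)$. The last two facts in (2) give

$$
\Pr\big(\tau_{m'}(z)\le\tau_m(z)\big)\le\frac{\mathbb E[T_m(u)\mid u_m(s)=u]}{p(u|z)}=\frac{p(u|s)}{p(u|z)}.
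$$

Add these bounds, truncate at 1, and average over $(s,u,x,y,z)$ and the messages. This proves (3) for the mean error probability of the random code. Some realization of the clocks and codewords does at least as well. ∎

### Many channel uses

Suppose $(R_Z,R_Y)$ satisfies (1), and fix $\delta>0$. Apply Proposition 2 to the $n$-fold product of $p$, with

$$
A=\lceil2^{n(R_Z-\delta)}\rceil,\qquad B=\lceil2^{n(R_Y-\delta)}\rceil,\qquad L=\lfloor2^{nC}\rfloor .
$$

The three coefficients in (3) are at most

$$
2^{n(R_Y-\delta)},\qquad 2\cdot2^{n(R_Z+R_Y-\delta)},\qquad 2\cdot2^{n(R_Z-C-\delta)}.
$$

Each of the three ratios in (3) is a product of $n$ i.i.d. factors. By the weak law of large numbers, their logarithms divided by $n$ converge in probability to

$$
-I(X;Y|U,S),\qquad -I(X;Y|S),\qquad I(U;S)-I(U;Z).
$$

By (1), all three terms tend to 0 in probability. The minimum in (3) is bounded by 1, so $P_e\to0$. Thus $((R_Z-\delta)^+,(R_Y-\delta)^+)$ is achievable. Let $\delta\to0$. ∎

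## 4. Converse

Take codes of rates $(R_Z,R_Y)$ with $P_e\to0$. Let $J$ be uniform on $[n]$ and independent of everything else. Put

$$
(S,X,Y,Z)=(S_J,X_J,Y_J,Z_J),\qquad U=(J,M,Z^{J-1},S_{J+1}^n).
$$

The states are i.i.d. and the channel is memoryless, so this tuple has a law of the form required in Theorem 1.

By physical degradedness, $Z^i$ is independent of $(M,K,S^n,Y^n)$ given $Y^i$, for every $i$. Together with Fano's inequality, this gives

$$
H(M|Z^n,W)=o(n),\qquad H(M,K|Y^n,S^n)=H(M,K|Y^n,Z^n,S^n)=o(n).\tag{4}
$$

**The first two inequalities.** We have

$$
\begin{aligned}
H(Y^n|M,K,S^n)&=nH(Y|X,S)=nH(Y|X,U,S),\\
H(Y^n|M,S^n)&=\sum_{i=1}^nH(Y_i|M,S^n,Y^{i-1},Z^{i-1})\le nH(Y|U,S),\\
H(Y^n|S^n)&\le nH(Y|S).
\end{aligned}
$$

The first line is memorylessness. The equality in the second is the chain rule and degradedness. Both inequalities hold because conditioning reduces entropy. With (4), these give

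$$
\begin{aligned}
nR_Y&\le I(K;Y^n|M,S^n)+o(n)\le nI(X;Y|U,S)+o(n),\\
n(R_Z+R_Y)&\le I(M,K;Y^n|S^n)+o(n)\le nI(X;Y|S)+o(n).
\end{aligned}
$$

**The third inequality.** By the definition of $U$,

$$
\begin{aligned}
n\big[H(Z|U)-H(S|U)\big]&=\sum_{i=1}^n\big[H(M,Z^i,S_{i+1}^n)-H(M,Z^{i-1},S_i^n)\big]\\
&=H(M,Z^n)-H(M,S^n),
\end{aligned}\tag{5}
$$

since the sum telescopes. Independence gives $H(M,S^n)\ge nR_Z+nH(S)$, and (4) gives

$$
H(M,Z^n)\le H(Z^n)+H(W)+H(M|Z^n,W)\le nH(Z)+nC+o(n).
$$

Substituting into (5) yields $R_Z\le I(U;Z)-I(U;S)+C+o(1)$.

**Closure.** We have shown that (1) holds up to an error $\varepsilon_n\to0$. If $R_Z>0$, the pair $(R_Z-\varepsilon_n,(R_Y-\varepsilon_n)^+)$ is nonnegative for large $n$ and satisfies (1). If $R_Z=0$, the sum-rate bound shows that $(0,(R_Y-\varepsilon_n)^+)$ satisfies (1) with $U$ replaced by a constant. In both cases $(R_Z,R_Y)$ lies in the stated closure. Theorem 1 is proved. ∎

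**Remark 1.** The May 2014 arXiv version of [1] uses $Y^{i-1}$ in place of $Z^{i-1}$ in the auxiliary variable. Step (e) of its bound on $R_Z$ then equates

$$
\sum_iI(S_{i+1}^n;Z_i|M,Y^{i-1})\quad\text{and}\quad\sum_iI(S_i;Y^{i-1}|M,S_{i+1}^n).
$$

These sums can differ. Take $n=2$, fair state bits, $Y=X$, $X_1=S_2$, and constant $M$ and $Z$. The sums are then 0 and 1. The choice of $U$ above avoids the problem. I have not checked this step in the journal version.

**Remark 2.** Allowing an infinite alphabet for $U$ does not enlarge the region. The bounds in (1) are determined by the mean over $u$ of a bounded finite-dimensional vector, with entries $p(s,x|u)$, $H(Z|U=u)-H(S|U=u)$ and $H(Y|S,U=u)$. By Carathéodory's theorem, that mean is a finite convex combination of values of the vector.

## Appendix. The two companion theorems of [1]

### A. Causal state at the encoder only

Here $X_i$ is a function of $(M,K,S^i)$. The strong receiver computes both its estimate and $W$ from $Y^n$ alone.

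**Theorem 3** ([1]). *The capacity region is the closure of the set of nonnegative pairs satisfying*

$$
R_Y\le I(V;Y|U),\qquad R_Z+R_Y\le I(U,V;Y),\qquad R_Z\le I(U;Z)+C
$$

*for some law $p(s)\,p(u,v)\,p(x|s,u,v)\,p(y|x,s)\,p(z|y)$.*

**Proof.** Let the encoder draw $X_i$ from $p(x|S_i,U_i,V_i)$. This creates a memoryless channel without state whose input is $(U,V)$. Apply Section 3 to it, and then fix the encoder's randomness.

For the converse, put $U=(J,M,Y^{J-1},Z^{J-1})$ and $V=K$. By causality, $(U,V)$ is independent of $S$. The chain rule and degradedness give

$$
I(K;Y^n|M)=nI(V;Y|U),\qquad I(M,K;Y^n)\le nI(U,V;Y),\qquad I(M;Z^n)\le nI(U;Z).
$$

In this model (4) holds with $S^n$ deleted. So, up to $o(n)$, the three left sides are at least $nR_Y$, $n(R_Z+R_Y)$ and $n(R_Z-C)$. ∎

### B. A link that carries only state information

The model is that of Section 1, except that $W$ must be a function of $S^n$.

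**Theorem 4** ([1]). *The capacity region is the closure of the set of nonnegative pairs satisfying*

$$
R_Y\le I(X;Y|U,S,D),\qquad R_Z\le I(U;Z,D)-I(U;S,D)
$$

*for some law $p(s)\,p(d,u,x|s)\,p(y|x,s)\,p(z|y)$ with $\Delta:=I(D;S)-I(D;Z)\le C$.*

**Proof.** *Converse.* Put $U=M$ and $D=(J,W,Z^{J-1},S_{J+1}^n)$. The bound on $R_Y$ follows as in Section 4, because $W$ is a function of $S^n$.

The telescoping in (5) is valid with any variable in place of $M$. Using $W$ gives

$$
n[H(Z|D)-H(S|D)]=H(W,Z^n)-H(W,S^n)\le n[C+H(Z)-H(S)],
$$

so $\Delta\le C$. Subtracting the corresponding identity for $(M,W)$ gives

$$
n[I(U;Z,D)-I(U;S,D)]=H(M|W,S^n)-H(M|W,Z^n)=I(M;W,Z^n).
$$

This is nonnegative, and by Fano's inequality it is at least $nR_Z-o(n)$.

*Achievability.* Degradedness gives $I(U;Z,D)\le I(U;Y,S,D)$. Adding the two rate bounds therefore gives

$$
R_Z+R_Y\le I(X;Y|S,D)\le I(X;Y|S).\tag{6}
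$$

The bound on $R_Z$ equals $I(U,D;Z)-I(U,D;S)+\Delta$. If $\Delta\le0$, Section 3 applies with auxiliary variable $(U,D)$ and no link. Otherwise $C>0$, and by leaving an arbitrarily small fraction of the channel uses idle we may assume $\Delta<C$.

From now on $s,d,z$ and their capitals denote blocks of length $n$. Run a race on pairs $(w,d)$, $w\in[L]$, with new clocks $T(w,d)$ and weights $p(d|S)/L$. Call the winner $(W,D)$, and send $W$ over the link. The pair $(S,D)$ has law $p$ and is known to the encoder and the strong receiver.

Independently, use the random code of Section 3 with no link, state $(S,D)$ and weak output $(Z,D)$. Section 3 did not use degradedness. By the two rate bounds and (6), the mean error of this code vanishes if the weak receiver is given $D$.

The weak receiver estimates $D$ by minimizing $T(W,d)/p(d|Z)$ over $d$. The triple $(S,D,Z)$ has law $p$, and given $(S,D)$ the output $Z$ is independent of the new clocks. Condition on $(s,w,d,z)$ and on $T(w,d)=t$. Every other new clock is then an exponential variable conditioned to exceed a threshold, so it is at most $a$ with probability at most $a$. Hence a given $d'\ne d$ ties or beats $d$ with probability at most $t\,p(d'|z)/p(d|z)$.

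Sum over $d'$, and average over $t$, whose conditional mean is $p(d|s)/L$ by (2). The estimate of $D$ is wrong with probability at most

$$
\mathbb E\min\left\{1,\ \frac{p(D|S)}{L\,p(D|Z)}\right\}.
$$

Since $\Delta<C$, this tends to 0 by the weak law of large numbers. Add the two error probabilities and fix all the randomness. ∎
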